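\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Var}{\operatorname{Var}}

\title{The probability of fixation in general schemes\\ of population processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study general branching processes with carrying capacity $K$, in which an individual's rates depend on its age and on the age structure of the whole population. A mutant is introduced whose rates differ from those of the resident by an amount of order $s$. We prove that its probability of fixation is given by Kimura's formula as $K\to\infty$ and $s\to0$, with no relation required between $K$ and $s$. At a demographic equilibrium the coefficients are Fisher's reproductive value, Hamilton's selection gradient and Hill's effective size. The formula also holds in cycling populations. On an arbitrary attractor we obtain upper and lower bounds of the same form, and show that invasion implies substitution. When $s$ is of order $1/K$, we also obtain the Wright--Fisher diffusion.
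\end{abstract}

\section{Introduction}

A mutation starts in one individual, and its carriers eventually either disappear or replace the rest of the population. The probability of the second outcome, fixation, determines how fast evolution proceeds. Haldane \cite{Hal} estimated it by treating the mutants as a branching process. Kimura \cite{Kim} used a diffusion to obtain a formula covering advantageous, neutral and deleterious mutants together. These calculations concern populations with neither ages nor dynamics of their own. In this paper we compute the fixation probability in the framework of Jagers and Klebaner \cite{JK}, which has both.

In that framework a population with ages $x_1,\dots,x_N$ is described by the measure $A=\sum_i\delta_{x_i}$. Individuals have litters during life or at death, at rates that depend on their own age and on $\bar A=A/K$, where $K$ is the carrying capacity. Hamza, Jagers and Klebaner proved a Law of Large Numbers (LLN) for $\bar A$ \cite{HJK13}, and studied establishment and persistence \cite{HJK16}. Fan, Hamza, Jagers and Klebaner \cite{FHJK} proved the Central Limit Theorem (CLT). Both limit theorems concern bounded time intervals. The fate of a mutant with a small advantage $s$ is decided over a time of order at least $\min(K,1/s)$, by the accumulation of the noise that appears in the CLT.

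Population genetics has long had a prediction for this situation; see \cite{Cha,EP}. Suppose the population is at equilibrium, with $K\beta$ births per unit time, generation time $T$ and lifetime offspring number $\nu$. A mutant of age $x$, whose type has mean lifetime offspring number $1+\varsigma$, should fix with probability about
\begin{equation}\label{classical}
\frac{V(x)}{K\beta T}\,\frac{2N_e\varsigma}{1-e^{-2N_e\varsigma}},\qquad N_e=\frac{K\beta T}{\Var\nu}.
\end{equation}
Here $V$ is Fisher's reproductive value \cite{Fis}, $N_e$ is Hill's effective size \cite{Hil}, and Hamilton's formula \cite{Ham} expresses $\varsigma$ through age-specific effects.

The rigorous results that we know of cover parts of this picture. For fixed $s$ and a resident at equilibrium, fixation reduces to the survival of a branching process. This was shown by Champagnat \cite{Cham} and, with ages, by M\'el\'eard and Tran \cite{MT}. Billiard, Mian, Smadi and T\'obi\'as \cite{BMST} study the invasion of a finite-dimensional resident system on a stable limit cycle. Baar, Bovier and Champagnat \cite{BBC} let $s\to0$ in an unstructured logistic model, with $s\gg K^{-1/2+\epsilon}$. For Cannings models, whose size is constant, Haldane's formula under moderate selection was proved by Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger \cite{B1,B2}, by different methods on the two sides of $s=K^{-1/2}$. For nearly neutral logistic models without ages, see \cite{PQ,DK}. For the neutral effective size near a stable equilibrium, see \cite{FSTT,AFS}. The principle that invasion implies substitution has been studied for deterministic models in \cite{Ger,PL}.

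We prove \eqref{classical} for every sequence $s=s_K\to0$ (Theorem \ref{T:Kimura}). The population need not be at equilibrium: the same formula holds, with averaged coefficients, on any uniquely ergodic attractor of the LLN dynamics. For arbitrary attractors, and for frequency-dependent selection, Theorem \ref{T:general} places the fixation probability between two expressions of Kimura's type. Theorem \ref{T:WF} gives the diffusion limit. Its variance coefficient is the quadratic variation in the CLT of \cite{FHJK}, evaluated at the reproductive value.

The usual route to such limits is Katzenberger's method \cite{Kat}, which applies It\^o's formula to a smooth projection onto a manifold of equilibria. Here there may be no such manifold, and the reproductive value is only known to be continuous in the age structure. Yet the drift of the mutant frequency is needed to precision $o(s+1/K)$, which can be far finer than the scale of the CLT. We therefore weight each individual by its reproductive value in the \emph{finite} neutral population, which removes the neutral drift by construction. Such weights are familiar from expansions in $s$ at fixed $K$ \cite{CL,MA}. Two steps make them usable when $K\to\infty$. First, exchanging the ages of two individuals shows that the weights are Lipschitz in age, uniformly in $K$. Second, a Hellinger distance estimate turns an approximation on the scale of the CLT into the required estimate of the drift. No rate of convergence and no derivative with respect to the age structure is used.

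Section \ref{S:model} describes the model and states three preliminary propositions, which are proved in Section \ref{S:prelim}. Section \ref{S:results} contains the theorems, and Sections \ref{S:main} and \ref{S:WF} their proofs. Examples are given in Section \ref{S:ex}.

We write $(f,\mu)=\int f\,d\mu$. A bar over a measure means division by $K$. The letters $c$ and $C$ stand for positive constants that do not depend on $K$ or on the state of the population. Estimates are meant for large $K$, and $o(\cdot)$ refers to $K\to\infty$, uniformly over the states under consideration.

\section{Evolution equation and reproductive values}\label{S:model}

\subsection{The model}

Each individual has an age, which grows at unit speed, and a type, $0$ for resident and $1$ for mutant. Children are born at age $0$ with their mother's type. We denote by $A_t$ the age structure of the whole population and by $Y_t$ that of the mutants. The \emph{family} of an individual consists of itself and its later-born descendants.

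An \emph{event} is a pair $e=(e_0,e_1)\in\mathcal E=\{0,1\}\times\{0,\dots,J\}$, where $J$ is fixed. The individual concerned has $e_1$ children, and dies if $e_0=1$. An individual of age $x$ and type $\tau$ undergoes $e$ at rate
\begin{equation}\label{rates}
q^K_{\bar A}(x,e)\,\exp\big(s\,g^{K,\tau}_{\bar A,\bar Y}(x,e)\big),\qquad s=s_K\ge0,\quad s_K\to0 .
\end{equation}
The process obtained by putting $s=0$ in \eqref{rates} is called \emph{neutral}.

Since time is unbounded, so are ages. We use the compact age space $[0,\infty]$ with the metric $d(x,x')=|\vartheta(x)-\vartheta(x')|$, where $\vartheta(x)=x/(1+x)$. Put
$$|f|_\alpha=\|f\|_\infty+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{d(x,x')^\alpha},\qquad
\|\mu\|=\sup_{|f|_1\le1}(f,\mu),\qquad \|\mu\|_*=\sup_{|f|_{3/4}\le1}(f,\mu).$$
Then $\|\mu\|\le\|\mu\|_*$, and the shift $\varTheta_tf(x)=f(x+t)$ does not increase $|f|_\alpha$. Also
\begin{equation}\label{interp}
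|fg|_\alpha\le|f|_\alpha|g|_\alpha,\qquad |f|_{3/4}\le3\|f\|_\infty^{1/4}|f|_1^{3/4}.
\end{equation}
The set $\cM$ of finite positive measures on $[0,\infty]$ carries the distance given by $\|\cdot\|$. Its closed bounded subsets are compact.

\begin{itemize}
\item[(C1)] The functions $q^K_a(x,e)$ and $g^{K,\tau}_{a,\xi}(x,e)$ are bounded and Lipschitz in $x$, $a\in\cM$ and $0\le\xi\le a$, uniformly in $K$. They converge uniformly to $q$ and $g^\tau$. Residents are unperturbed when there are no mutants: $g^{K,0}_{a,0}=0$.
\end{itemize}
Let $n_a=\sum_ee_1q_a(\cdot,e)$ and $h_a=\sum_ee_0q_a(\cdot,e)$ be the limiting birth and death intensities.
\begin{itemize}
\item[(C2)] The rate $q_a(x,(1,0))$ of dying without a litter is bounded away from zero. There are $0<\alpha_1<\alpha_2<\infty$ such that $n_a>0$ on $[\alpha_1,\alpha_2]$ for all $a$.
\end{itemize}
Unlike \cite{FHJK}, we assume bounded litters and (C2). On the other hand, we require no differentiability and no rate of convergence of $q^K$.

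We construct the process as follows. Let $\lambda_0$ bound the rates. Each individual carries a unit Poisson process on $\R_+\times\mathcal E\times[0,\lambda_0]$. A point $(t,e,u)$ triggers $e$ if the individual is alive and $u$ lies below the current rate. If instead every point produces $J$ children and nobody dies, the families of the initial individuals $i$ become independent pure birth processes. Their sizes $\tilde N_i$ at a fixed time $L$ are i.i.d.\ and have all moments. In the true process, $\tilde N_i$ bounds both the size of the family of $i$ and its number of events during $[0,L]$.

\subsection{The evolution equation}

Put
$$\nabla_ef(x)=e_1f(0)-e_0f(x),\qquad B_af=\sum_eq_a(\cdot,e)\nabla_ef=f(0)n_a-h_af,$$
and define $B^K_a$ in the same way from $q^K$. Give the initial individuals weights $w_i\in[-1,1]$, which their children inherit. Let $W_t=\sum_iw_i\delta_{x_i(t)}$ and $|W|_t=\sum_i|w_i|$, the sums being over those alive at time $t$. The following is a weighted form of the representation used in \cite{FHJK}.

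\begin{proposition}\label{P:eq}
For $t\le L$ and continuous $f$,
\begin{equation}\label{mild}
(f,W_t)=(\varTheta_tf,W_0)+\int_0^t(B^K_{\bar A_u}\varTheta_{t-u}f,W_u)\,du+(f,I_t)+(f,M_t),
\end{equation}
where $I_t$ and $M_t$ are random signed measures and $\|I_t\|_*\le C_Ls\sup_{u\le L}|W|_u$. For every $k\ge2$, the variables $\|M_t\|_*$ and $(\sup_{u\le L}|W|_u-C_L|W|_0)^+$ have $L^k$ norm at most $C_{L,k}|W|_0^{1/2}$.
\end{proposition}

The deterministic counterpart of \eqref{mild} is the McKendrick--von Foerster equation
\begin{equation}\label{flow}
(f,a_t)=(\varTheta_tf,a)+\int_0^t(B_{a_u}\varTheta_{t-u}f,a_u)\,du .
\end{equation}
By Picard iteration and Gronwall's inequality, it defines a continuous semiflow $a_t=\Phi_ta$ on $\cM$.

Given $a$, consider the ordinary branching process with time-dependent rates $q_{a_t}$. Let $U_{u,t}f(x)$ be the expected sum of $f$ over the ages, at time $t$, in the family of an individual aged $x$ at time $u$. The measure $\mu_t=\mu U_{0,t}$ solves \eqref{flow} with $a$ replaced by $\mu$ everywhere except in $B_{a_u}$. In particular $a_t=aU_{0,t}$. We need the LLN of \cite{HJK13} in the following uniform form.

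\begin{proposition}\label{P:LLN}
Fix $L$ and a bound on $(1,\bar A_0)$. There are $\epsilon_K\to0$ with the following property. Take any initial population within that bound, and put $a=\bar A_0$. Let $A^I_t$ be the age structure of the families of any set $I$ of its members. Then, with probability at least $1-K^{-10}$,
$$\sup_{t\le L}\big(\|\bar A_t-a_t\|+\|\bar A^I_t-\bar A^I_0U_{0,t}\|\big)\le\epsilon_K .$$
\end{proposition}

\subsection{Reproductive values}

Our last assumption says that the resident population persists.
\begin{itemize}
\item[(C3)] The semiflow has an attractor $\cA\subset\cM\setminus\{0\}$. That is, $\cA$ is compact and non-empty, $\Phi_t\cA=\cA$ for all $t$, and $\operatorname{dist}(\Phi_ta,\cA)\to0$ uniformly for $a$ in a neighbourhood of $\cA$.
\end{itemize}
Nothing is assumed about the motion on $\cA$. Conditions (C1)--(C3) are in force throughout. The next result is a version of the weak ergodic theorem of demography \cite{Ina,BCG}.

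\begin{proposition}\label{P:phi}
Let $\cU$ be the closed $\epsilon$-neighbourhood of $\cA$, with $\epsilon$ small enough, and let $\cO=\bigcup_{t\ge0}\Phi_t\cU$. Then $\cO$ is bounded, and for $a\in\cO$ we have $(n_a,a)\ge c$ and $U_{u,t}1\le C$. There is a uniformly continuous function $\phi_a(x)\ge0$ on $\cO\times[0,\infty]$ such that
$$|\phi_a|_1\le C,\qquad(\phi_a,a)=1,\qquad\phi_a=U_{0,t}\phi_{a_t},$$
and, for some function $\varepsilon(t)\downarrow0$ that does not depend on $a$ or $f$,
\begin{equation}\label{mixing}
|U_{0,t}f-(f,a_t)\phi_a|_{3/4}\le\varepsilon(t)\,|f|_{3/4}.
\end{equation}
\end{proposition}

We call $\phi_a(x)$ the \emph{reproductive value} of age $x$ in the population $a$.

\section{The probability of fixation}\label{S:results}

\subsection{Selection and noise}

For $a\in\cO$ and $p\in[0,1]$, define
\begin{align*}
\gamma(a,p)&=\sum_e\Big(q_a(\cdot,e)\,(g^1_{a,pa}-g^0_{a,pa})(\cdot,e)\,\nabla_e\phi_a,\ a\Big),\\
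\sigma^2(a)&=\sum_e\Big(q_a(\cdot,e)\,(\nabla_e\phi_a)^2,\ a\Big).
\end{align*}
The first quantity is the selection gradient at mutant frequency $p$. The second is the density of the quadratic variation in the CLT of \cite{FHJK}, taken at the test function $\phi_a$. By (C2) and the Cauchy--Schwarz inequality, $\sigma^2(a)\ge c(\phi_a^2,a)\ge c/(1,a)$, so $\sigma^2$ is bounded away from zero.

Let $\mu$ range over the invariant probability measures of $\Phi$ on $\cA$, and put
$$r_-(p)=\min_\mu\frac{2\int\gamma(a,p)\,\mu(da)}{\int\sigma^2(a)\,\mu(da)},\qquad
r_+(p)=\max_\mu\frac{2\int\gamma(a,p)\,\mu(da)}{\int\sigma^2(a)\,\mu(da)} .$$
These functions are continuous. They coincide if $\cA$ is \emph{uniquely ergodic}, that is, if there is only one $\mu$. Equilibria, limit cycles and quasi-periodic tori are of this kind. Selection is \emph{frequency independent} if $\gamma$ does not depend on $p$.

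\subsection{Statement of the theorems}

\emph{Fixation} means that at some time there are mutants but no residents. \emph{Loss} means that at some time there are residents but no mutants. Let $\rho_K$ be the probability of fixation. The initial populations are deterministic, with $\bar A_0\to a\in\cA$, and we consider two cases.
\begin{itemize}
\item[(I1)] There is one mutant, whose age tends to $x$.
\item[(I2)] $(\phi_a,\bar Y_0)\to p_0\in(0,1)$.
\end{itemize}

\begin{theorem}[Kimura's formula]\label{T:Kimura}
Suppose that $\cA$ is uniquely ergodic and selection is frequency independent, so that $r_-=r_+=r$ is a constant, of either sign. Under (I1), for every sequence $s=s_K\to0$,
$$\rho_K=\frac{\phi_a(x)}{K}\cdot\frac{Ksr}{1-e^{-Ksr}}+o\Big(s+\frac1K\Big),$$
where the second fraction is read as $1$ when $sr=0$.
\end{theorem}

If $\phi_a(x)>0$, the error is of smaller order than the main term whenever $r>0$ or $Ks$ is bounded. For $Ks\to0$ we get $K\rho_K\to\phi_a(x)$, so reproductive value measures the chance of becoming the ancestor of everyone. For $Ks\to\infty$ and $r>0$ we get Haldane's formula, $\rho_K/s\to r\phi_a(x)$. For $Ks\to\infty$ and $r\le0$ the theorem says only that $\rho_K=o(s)$.

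For a continuous function $k$ on $[0,1]$, let $F_k(p)=\int_0^p\exp(-\int_0^uk)\,du$.

\begin{theorem}[Arbitrary attractors]\label{T:general}\
\begin{itemize}
\item[(i)] Let $Ks\to S<\infty$. Under (I1),
$$\frac{\phi_a(x)}{F_{Sr_-}(1)}\le\liminf K\rho_K\le\limsup K\rho_K\le\frac{\phi_a(x)}{F_{Sr_+}(1)} .$$
Under (I2), the limit points of $\rho_K$ lie between $F_{Sr_-}(p_0)/F_{Sr_-}(1)$ and $F_{Sr_+}(p_0)/F_{Sr_+}(1)$.
\item[(ii)] Let $Ks\to\infty$. Under (I1), $\limsup\rho_K/s\le\phi_a(x)\max(r_+(0),0)$. If $r_->0$ on $[0,1]$, then
$$\liminf\rho_K/s\ge\phi_a(x)\,r_-(0)\ \text{ under (I1)},\qquad\rho_K\to1\ \text{ under (I2)}.$$
\end{itemize}
\end{theorem}

The last assertion is the statement that invasion implies substitution. When $r_-\ne r_+$, we do not identify where between the bounds $\rho_K$ lies.

\begin{theorem}[Diffusion limit]\label{T:WF}
Let $\cA$ be uniquely ergodic, and let $\bar\gamma(p)$ and $\bar\sigma^2$ be the $\mu$-averages of $\gamma(\cdot,p)$ and $\sigma^2$. Assume (I2) and $Ks\to S<\infty$. Then the mutant frequency $(1,Y_{Kt})/(1,A_{Kt})$ converges weakly, in the Skorokhod space over any compact subinterval of $(0,\infty)$, to the solution of
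$$dP_t=S\bar\gamma(P_t)P_t(1-P_t)\,dt+\sqrt{\bar\sigma^2P_t(1-P_t)}\,d\mathcal B_t,\qquad P_0=p_0,$$
where $\mathcal B$ is a standard Brownian motion.
\end{theorem}

\section{Proofs of Propositions \ref{P:eq}, \ref{P:LLN} and \ref{P:phi}}\label{S:prelim}

\begin{proof}[Proof of Proposition \ref{P:eq}]
The function $u\mapsto(\varTheta_{t-u}f,W_u)$ is constant between events. It jumps by $w_i\nabla_e\varTheta_{t-u}f(x_i(u))$ when $i$ undergoes $e$. Let $(f,M_t)$ be the compensated sum of these jumps. The neutral rates contribute the integral in \eqref{mild} to the compensator, and we call the remainder $(f,I_t)$. The bound on $I_t$ follows from the boundedness of $q^K$ and $g^{K,\tau}$.

Next, $\sup_u|W|_u\le\sum_i|w_i|\tilde N_i$, summed over the initial individuals. After centring, this sum of independent variables has $L^k$ norm at most $C_{L,k}(\sum_iw_i^2)^{1/2}\le C_{L,k}|W|_0^{1/2}$.

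To bound $M_t$, expand $f$ in the Faber--Schauder system in the variable $\vartheta\in[0,1]$. Apart from two affine terms, the expansion consists of the tents $T_{lj}$ of height $1$ over the dyadic intervals of length $2^{-l}$. Their coefficients are at most $2^{-3l/4}|f|_{3/4}$. By the Cauchy--Schwarz inequality,
$$\|M_t\|_*\le|(\vartheta,M_t)|+|(1-\vartheta,M_t)|+\sum_{l\ge0}2^{-l/4}\Big(\sum_j(T_{lj},M_t)^2\Big)^{1/2}.$$
For fixed $l$ and $t$, the vector $((T_{lj},M_t))_j$ is the terminal value of a purely discontinuous martingale. Since $\sum_jT_{lj}^2\le1$, an event of $i$ causes a jump of Euclidean length at most $(J+1)|w_i|$. The quadratic variation is therefore at most $C\sum_iw_i^2\tilde N_i$. The Burkholder--Davis--Gundy inequality, whose constant does not depend on the dimension, bounds the $L^k$ norm of the vector by $C_{L,k}|W|_0^{1/2}$. The affine terms are treated in the same way, and summing over $l$ finishes the proof.
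\end{proof}

\begin{proof}[Proof of Proposition \ref{P:LLN}]
Use Proposition \ref{P:eq} with $w_i=1$ and with $w_i=\mathbf 1_I(i)$. Outside an event whose probability is smaller than any negative power of $K$, the following hold:
\begin{itemize}
\item the population size stays below $C_LK$;
\item $\int_0^L\|M_t\|_*\,dt\le K^{3/4}$, and $\|M_t\|_*\le K^{3/4}$ at all multiples $t\le L$ of $1/K$;
\item at most $K^{1/2}$ events occur between consecutive multiples of $1/K$.
\end{itemize}
The first two follow from Markov's inequality, and the third from comparison with Poisson variables of bounded mean. By (C1), for $|f|_1\le1$,
$$|(B^K_{\bar A_u}f,\bar A_u)-(B_{a_u}f,a_u)|\le C_L\|\bar A_u-a_u\|+o(1).$$
Divide \eqref{mild} by $K$, subtract \eqref{flow} and apply Gronwall's inequality. This gives $\|\bar A_t-a_t\|=o(1)$ at the multiples of $1/K$. The third property extends the bound to all $t\le L$. Now that the rates are known to be uniformly close, the same argument applies to $\bar A^I$.
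\end{proof}

\begin{proof}[Proof of Proposition \ref{P:phi}]
Along a bounded trajectory, put $\beta_t=(n_{a_t},a_t)$ and
$$\ell_x(u,t)=\exp\Big(-\int_u^th_{a_v}(x+v-u)\,dv\Big),\qquad k_x(u,t)=\ell_x(u,t)\,n_{a_t}(x+t-u).$$
As functions of $x$, both $\ell_x(u,t)$ and $k_x(u,t)$ have $|\cdot|_1$ norm at most $Ce^{-c(t-u)}$. Also $k_0(u,t)\ge c$ when $t-u\in[\alpha_1,\alpha_2]$.

Every point of $\cA$ ends a trajectory $(a_t)_{t\le0}$ in $\cA$. Along it $\beta$ is continuous and $\beta_t\ge c\int_{\alpha_1}^{\alpha_2}\beta_{t-x}\,dx$. If $\beta_0=0$, then $\beta$ vanishes on all the intervals $[-j\alpha_2,-j\alpha_1]$, $j\ge1$, and hence on a half-line. There $(1,a_t)\le\int_{-\infty}^t\beta_u\,du=0$, contrary to (C3). So $(n_a,a)$ is positive on $\cA$. By (C3) and continuity, trajectories started close to $\cA$ stay close to it. For small $\epsilon$, therefore, $\cO$ is bounded and $c\le(n_a,a)\le C$ on $\cO$.

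Fix $a\in\cO$ and $x$. Let $\beta_t\psi(t)$ be the mean birth rate, at time $t$, in the family of an individual aged $x$ at time $0$. The renewal equation reads
$$\psi(t)=\frac{k_x(0,t)}{\beta_t}+\int_0^t\pi(t,u)\psi(u)\,du,\qquad\pi(t,u)=\frac{\beta_uk_0(u,t)}{\beta_t}.$$
The renewal equation for $\beta$ gives $0\le1-\int_0^t\pi(t,u)\,du\le Ce^{-ct}$. Thus $\pi$ is the transition density of a killed, decreasing Markov chain on $\R_+$. As $\pi$ is bounded, each step exceeds some fixed length, or kills the chain, with probability at least $1/2$. The expected number of visits to any unit interval is therefore bounded. Now $\psi(t)$ is the expected sum of $k_x(0,\cdot)/\beta$ along the chain started at $t$, so $\psi\le C$.

We show that $\psi$ converges. For the chain started above a level $T$, let $X^T$ be its first position in $[0,T]$, with $X^T=-\infty$ and $\psi(-\infty)=0$ if it is killed first. The bound on the number of visits and the exponential bounds above give
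$$\psi(t)=\E\psi(X^T)+O(e^{-cT}),\qquad\P(X^T<T-R)\le Ce^{-cR}\quad(0\le R\le T).$$
Choose $R_0$ such that the last bound is at most $1/2$. Choose $R_1$ such that the intervals $(j\alpha_1,j\alpha_2)$, $j\ge2$, cover $[R_1,\infty)$. A chain started above $T+R_1+R_0$ visits $[T+R_1,T+R_1+R_0]$ with probability at least $1/2$. From there, consider only steps with lengths in $[\alpha_1,\alpha_2]$. The $j$-fold convolution of $\mathbf 1_{[\alpha_1,\alpha_2]}$ is continuous and positive on $(j\alpha_1,j\alpha_2)$. By compactness, for $T\ge\alpha_1$ the law of $X^T$ dominates $c_0$ times the uniform law on $[T-\alpha_1/2,T]$, where $c_0>0$ is a constant.

Let $\omega(T)$ be the oscillation of $\psi$ on $(T,\infty)$, maximised over $a$ and $x$. We have shown that
$$\omega(T+R_1+R_0)\le(1-c_0)\,\omega(T-R)+Ce^{-cR}.$$
Letting $T\to\infty$ and then $R\to\infty$ gives $\omega(T)\to0$. So $\psi(t)$ converges uniformly to a limit, which we call $\phi_a(x)$.

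Now
$$U_{0,t}f(x)=\ell_x(0,t)f(x+t)+\int_0^t\psi(u)\beta_u\ell_0(u,t)f(t-u)\,du,$$
and $(f,a_t)$ equals the same integral with $\psi=1$, up to $O(e^{-ct})\|f\|_\infty$. Hence $U_{0,t}1\le C$, and \eqref{mixing} holds with the supremum norm on both sides. In particular $\phi_a$ is the uniform limit of $U_{0,t}1/(1,a_t)$. This gives its uniform continuity and the two identities. The bound on $U_{u,t}$ follows by starting from $a_u\in\cO$.

Finally, decompose according to the children of the first individual:
$$U_{0,t}f(x)=\ell_x(0,t)f(x+t)+\int_0^tk_x(0,u)\,U_{u,t}f(0)\,du .$$
Taking $f=\phi_{a_t}$ and letting $t\to\infty$ gives
\begin{equation}\label{phirenew}
\phi_a(x)=\int_0^\infty k_x(0,u)\,\phi_{a_u}(0)\,du,
\end{equation}
so $|\phi_a|_1\le C$. Next apply the decomposition to $\tilde f=f-(f,a_t)\phi_{a_t}$, where $|f|_{3/4}\le1$. The numbers $U_{u,t}\tilde f(0)$ are bounded, and tend to zero uniformly as $t-u\to\infty$. The bounds on $\ell$ and $k$ then give \eqref{mixing}.
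\end{proof}

\section{Proofs of Theorems \ref{T:Kimura} and \ref{T:general}}\label{S:main}

We observe the population at multiples of a large time $L$. By (C3), we may and do take $L$ so large that $\Phi_L\cU$ lies in the $\epsilon/2$-neighbourhood of $\cA$. If $\bar A_0$ is within $1/K$ of $\cU$, then $\bar A_L\in\cU$ on the event of Proposition \ref{P:LLN}. Since $(n_{a_t},a_t)\ge c$, we also have
\begin{equation}\label{density}
a_L(dx)\ge c_L\,dx\quad\text{on }[0,L],\qquad a\in\cU .
\end{equation}

\subsection{Reproductive values in the finite population}

In this subsection the process is neutral, and constants depend on $L$ only where this is indicated. We write $A$ also for the labelled population. The family of $i$ has age structure $A^i_t$ and size $N_i(t)$.

At an independent exponential time with mean $K^3$, choose a living individual uniformly. If the population has died out, choose its last member. For non-empty $A$, define
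$$v(i,A)=K\,\P_A(\text{the chosen individual belongs to the family of }i).$$
Then $\sum_iv(i,A)=K$. Let $I$ be a set of initial individuals, and $I_L$ the members of their families alive at time $L$. The exponential time is below $L$ with probability at most $LK^{-3}$. So the Markov property gives, for $\bar A$ within $1/K$ of $\cU$,
\begin{equation}\label{harm}
\sum_{i\in I}v(i,A)=\E\sum_{j\in I_L}v(j,A_L)+O(LK^{-2}).
\end{equation}
These sums are at most $K$, so the exceptional event of Proposition \ref{P:LLN} can be ignored in \eqref{harm}.

\begin{lemma}\label{L:fam}
Let $a=\bar A\in\cU$, and let $i$ and $k$ be individuals, possibly equal. For fixed $L$,
$$\E(f,A^i_L)=U_{0,L}f(x_i)+o(1)\|f\|_\infty,\qquad
\E[N_i(L);\,k\text{ alive at }L]\le C(1+L)e^{-cL}+o(1).$$
\end{lemma}

\begin{proof}
Construct the families of $i$ and $k$ a second time, from the same Poisson points but with the rates $q_{a_t}$. By (C1) and Proposition \ref{P:LLN}, the two versions agree on $[0,L]$ with probability $1-o(1)$. Both versions of $N_i(L)$ are bounded by $\tilde N_i\in L^2$. It therefore suffices to consider the second version, for which the first formula is the definition of $U$.

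If $k\ne i$, the two families are independent, and the second expectation is at most $Ce^{-cL}$. If $k=i$, condition on the survival of $i$, which has probability at most $e^{-cL}$. Its litters then arrive at a bounded Poisson rate, and the family of each child has expected size at most $C$.
\end{proof}

\begin{proposition}\label{P:Lip}
For $\bar A\in\cU$ and all individuals $i,j$,
$$v(i,A)\le C,\qquad|v(i,A)-v(j,A)|\le C\big(d(x_i,x_j)+1/K\big).$$
\end{proposition}

\begin{proof}
Let $v_0$ be the supremum of $v(i,A)$ over $\bar A\in\cU$ and $i$. Let $v_1$ be the least number such that
$$|v(i,A)-v(i,A')|\le v_1(\delta+1/K)$$
whenever $\bar A\in\cU$ and $A'$ is obtained from $A$ by moving the age of one individual $k$ through a $d$-distance at most $\delta$. We allow $k=i$. Both numbers are finite for each $K$. We bound each in terms of the other. Fix $L$ so large that $e^{-cL}$ and $C(1+L)e^{-cL}$, with the constants of Lemma \ref{L:fam}, are at most $1/4$.

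Run the processes from $A$ and $A'$ with the same Poisson points. Let $\chi$ be the first time at which an event occurs in only one of them. Before $\chi$, the normalised age structures are within $\delta/K$ of each other. The rates of $k$ thus differ by at most $C\delta$, and those of every other individual by at most $C\delta/K$. So $\chi$ has intensity at most $C\delta(1+(1,\bar A_t))$. By the strong Markov property at $\chi$,
$$\E[N_i(L)+N_i'(L);\,\chi\le L]\le C_L\,\delta\,\E\int_0^L\big(1+(1,\bar A_t)\big)N_i(t)\,dt\le C_L\delta .$$
If $\chi>L$, the two populations at time $L$ have the same members and the same families. They are identical if $k$ has died. Otherwise they differ only in the age of $k$, by at most $\delta$. By \eqref{harm} and Lemma \ref{L:fam},
$$|v(i,A)-v(i,A')|\le C_L\delta\,v_0+\tfrac12v_1(\delta+1/K)+C_LK^{-2}.$$
Hence $v_1\le C_L(v_0+1)$.

Let $A''$ be $A$ with the ages of $i$ and $j$ exchanged. It has the same age structure as $A$, and $v(j,A)=v(i,A'')$ by relabelling. Both $A$ and $A''$ differ in a single age from the population in which $i$ and $j$ both have age $x_j$. Therefore
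\begin{equation}\label{swap}
|v(i,A)-v(j,A)|\le2v_1\big(d(x_i,x_j)+1/K\big).
\end{equation}

Now fix $\delta>0$. By \eqref{density}, on the event of Proposition \ref{P:LLN} every individual $j$ of age at most $L$ in $A_L$ has at least $c_{L,\delta}K$ individuals within distance $\delta$. Their values add up to at most $K$. So \eqref{swap} gives
$$v(j,A_L)\le c_{L,\delta}^{-1}+2v_1(\delta+1/K).$$
This applies to every member of the family of $i$ except $i$ itself, which survives with probability at most $1/4$. As $\E N_i(L)\le C$, \eqref{harm} yields
$$v_0\le C\big(c_{L,\delta}^{-1}+2v_1(\delta+1/K)\big)+v_0/4+1 .$$
Insert the bound on $v_1$ and take $\delta$ small. Then $v_0$ and $v_1$ are bounded in $K$, and \eqref{swap} completes the proof.
\end{proof}

\begin{proposition}\label{P:v}
For $\bar A\in\cU$, we have $\max_i|v(i,A)-\phi_{\bar A}(x_i)|=o(1)$. Moreover, for arbitrary weights $w_i$ and $W=\sum_iw_i\delta_{x_i}$,
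\begin{equation}\label{pairing}
\Big|\sum_iw_iv(i,A)-(\phi_{\bar A},W)\Big|\le o(1)\|W\|_*+\frac CK\sum_i|w_i| .
\end{equation}
\end{proposition}

\begin{proof}
Put $\tilde v_A(x)=\min_i\{v(i,A)+Cd(x,x_i)\}$, with $C$ as in Proposition \ref{P:Lip}. Then $|\tilde v_A|_1$ is bounded and $\tilde v_A(x_i)=v(i,A)+O(1/K)$. Let $a=\bar A$, and let $I$ be any set of individuals. On the event of Proposition \ref{P:LLN} we have $(\tilde v_{A_L},a_L)=1+o(1)$. By \eqref{mixing}, on that event,
$$(\tilde v_{A_L},\bar A^I_L)=(U_{0,L}\tilde v_{A_L},\bar A^I_0)+o(1)=(\phi_a,\bar A^I_0)+O(\varepsilon(L))+o(1).$$
Use \eqref{harm}, and let $K\to\infty$ and then $L\to\infty$. We get $(\tilde v_A-\phi_a,\bar A^I_0)=o(1)$, uniformly in $I$ and $A$. Choosing $I$ according to the sign of the integrand gives
$$(|\tilde v_A-\phi_{\bar A}|,\bar A)=o(1),\qquad\bar A\in\cU .$$

Apply this to $A_L$, for a fixed $L$. The integrand is uniformly Lipschitz, and $\phi$ is uniformly continuous. So \eqref{density} gives $\sup_{[0,L]}|\tilde v_{A_L}-\phi_{a_L}|=o(1)$ on the event of Proposition \ref{P:LLN}. By \eqref{harm} and Lemma \ref{L:fam},
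$$v(i,A)=\E(\phi_{a_L},A^i_L)+O(e^{-cL})+o(1)=\phi_a(x_i)+O(e^{-cL})+o(1).$$
Since $L$ is arbitrary, the first assertion follows.

Truncate $\tilde v_A-\phi_{\bar A}$ at its largest absolute value over the ages present in $A$. The resulting function has the same values at those ages, supremum norm $o(1)$, and bounded $|\cdot|_1$ norm. By \eqref{interp} its $|\cdot|_{3/4}$ norm is $o(1)$, which proves \eqref{pairing}.
\end{proof}

\subsection{Increments of the total value of the mutants}

We return to the rates \eqref{rates}, while $v$ keeps its neutral definition. To a state of the population we attach
$$y=(1,Y),\qquad m=\sum_{i\text{ mutant}}v(i,A),\qquad p=\frac mK,\qquad D=\|Y-pA\|_*,\qquad b=D+\sqrt y+sy .$$
Thus $p\in[0,1]$ is a weighted mutant frequency, and $D$ measures how unevenly the mutants are spread over the ages. For $\bar A\in\cU$,
\begin{equation}\label{basic}
m\le Cy,\qquad D\le Cy,\qquad y\le Cm+D,\qquad y\le CK .
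\end{equation}
From now on $L$ is fixed, with $\varepsilon(L)\le1/8$, and constants may depend on it. A prime on a state variable denotes its value at time $L$. We put $\Delta=m'-m$ and, with $a=\bar A_0$,
$$\gamma_L=\int_0^L\gamma(a_t,p)\,dt,\qquad\sigma_L^2=\int_0^L\sigma^2(a_t)\,dt .$$

\begin{proposition}\label{P:block}
Let $\bar A_0\in\cU$ and $y\ge1$, and let $\Omega$ be the event of Proposition \ref{P:LLN}. There is a random variable $\cN\ge0$ with $\E\cN^4\le Cy^2$ such that, on $\Omega$,
\begin{equation}\label{path}
D'\le D/4+C(sy+\cN),\qquad|\Delta|\le o(1)D+C(sy+\cN).
\end{equation}
Furthermore,
\begin{align}
\E\Delta&=s\,m(1-p)\gamma_L+o\big(sy+b\min(1,s\sqrt y)\big)+O(sb+K^{-2}),\label{drift}\\
\E\Delta^2&=m(1-p)\sigma^2_L+o(b^2)+O(b+syb).\label{var}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: pathwise bounds.} Give mutants the weight $1-p$ and residents the weight $-p$, with $p$ frozen at its initial value. Then $W_t=Y_t-pA_t$, $\|W_0\|_*=D$ and $|W|_0\le Cy$. Set
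$$\cN=\sqrt y+\Big(\sup_{t\le L}|W|_t-C_L|W|_0\Big)^++\|M_L\|_*+\int_0^L\|M_t\|_*\,dt .$$
The moment bound comes from Proposition \ref{P:eq}. By \eqref{mild} and Gronwall's inequality,
\begin{equation}\label{Wbound}
\|W_L\|_*+\int_0^L\|W_t\|_*\,dt\le C(D+sy+\cN).
\end{equation}
On $\Omega$, the operator $B^K_{\bar A_t}-B_{a_t}$ has norm $o(1)$ with respect to $|\cdot|_{3/4}$, by (C1) and \eqref{interp}. Subtract the equation for $W_0U_{0,t}$ from \eqref{mild}. A second use of Gronwall's inequality gives
\begin{equation}\label{Wlin}
\|W_L-W_0U_{0,L}\|_*\le o(1)D+C(sy+\cN).
\end{equation}

Write $\phi_t=\phi_{a_t}$. Since the values add up to $K$, the sum $\sum_iw_iv(i,A_t)$ equals $0$ at $t=0$, and equals $\Delta$ at $t=L$ on $\Omega$. We have $|W|_t/K\le C\cN/\sqrt K$. On $\Omega$ we also have $|\phi_{\bar A_L}-\phi_L|_{3/4}=o(1)$, by \eqref{interp}. So \eqref{pairing} and \eqref{Wbound} give
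\begin{equation}\label{ends}
|(\phi_0,W_0)|+|\Delta-(\phi_L,W_L)|\le o(1)(D+sy+\cN)\quad\text{on }\Omega .
\end{equation}
As $(\phi_L,W_0U_{0,L})=(\phi_0,W_0)$, the bound on $\Delta$ in \eqref{path} follows from \eqref{Wlin} and \eqref{ends}. For the other bound, note that $D'=\|W_L-\Delta\bar A_L\|_*$. By \eqref{mixing},
$$\|W_0U_{0,L}\|_*\le D/8+C|(\phi_0,W_0)|,$$
and \eqref{Wlin} and \eqref{ends} complete the proof of \eqref{path}.

\emph{Step 2: the main part of $\Delta$.} Let
$$X=\sum_{\text{events }(t,i,e),\ t\le L}w_i\nabla_e\phi_t(x_i(t))-\int_0^L(B^K_{\bar A_t}\phi_t,W_t)\,dt,\qquad R=\Delta-X .$$
The backward equation for $\phi_t=U_{t,L}\phi_L$ says that, along the life of an individual, $\phi_t(x_i(t))$ has derivative $-B_{a_t}\phi_t(x_i(t))$. Hence
$$(\phi_L,W_L)=(\phi_0,W_0)+X+\int_0^L\big((B^K_{\bar A_t}-B_{a_t})\phi_t,W_t\big)\,dt .$$
By \eqref{Wbound} and \eqref{ends}, $|R|\le o(1)(D+sy+\cN)$ on $\Omega$. Also $\E R^4\le CK^4$ and $\P(\Omega^c)\le K^{-10}$. Therefore $\E R^2=o(b^2)$.

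Let $\P^0$ be the law of the neutral process with the same initial state. The variable $R$ is a function of the history on $[0,L]$, and the same argument gives $\E^0R^2=o(b^2)$. Under $\P^0$ we have $\E^0X=0$, and $\E^0\Delta=O(K^{-2})$ by \eqref{harm}. Thus $\E^0R=O(K^{-2})$.

\emph{Step 3: comparison with the neutral law.} The relative entropy of $\P$ with respect to $\P^0$, on histories up to time $L$, is
$$\E\int_0^L\sum_{i,e}q^K\big(sg\,e^{sg}-e^{sg}+1\big)\,dt,$$
where $q^K$ and $g$ are the functions in \eqref{rates} for individual $i$ and event $e$. Each term is at most $Cs^2g^2$. For residents, $g^2\le C(1,\bar Y_t)$ by (C1). The entropy is therefore at most
$$Cs^2\,\E\int_0^L(1,Y_t)\big(1+(1,\bar A_t)\big)\,dt\le Cs^2y .$$
The squared Hellinger distance $H^2=\int(\sqrt{d\P}-\sqrt{d\P^0})^2$ is bounded both by this entropy and by $2$. The Cauchy--Schwarz inequality gives
$$|\E R-\E^0R|\le H\big((\E R^2)^{1/2}+(\E^0R^2)^{1/2}\big)=o(b)\min(1,s\sqrt y).$$
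Consequently $\E\Delta=\E X+o(b)\min(1,s\sqrt y)+O(K^{-2})$.

\emph{Step 4: the moments of $X$.} Under $\P$, write $X=X_1+X_2$, where $X_1$ is the sum over events compensated with the true rates. Then
$$X_2=\int_0^L\sum_{i,e}w_i\,q^K(e^{sg}-1)\,\nabla_e\phi_t(x_i(t))\,dt .$$
Let $f^\tau_t=\sum_eq_{a_t}(\cdot,e)\,g^\tau_{a_t,pa_t}(\cdot,e)\,\nabla_e\phi_t$. These functions have bounded $|\cdot|_1$ norm. On $\Omega$ we have $\|\bar Y_t-pa_t\|\le o(1)+\|W_t\|_*/K$ and $|W|_t\le CK$. So on $\Omega$ the integrand of $X_2$ is
$$s\Big[(1-p)(f^1_t,Y_t)-p\,(f^0_t,A_t-Y_t)+o(|W|_t)+O(\|W_t\|_*)\Big].$$
Substitute $Y_t=pA_t+W_t$. The first two terms in the bracket become
$$m(1-p)\big(\gamma(a_t,p)+o(1)\big)+O(\|W_t\|_*).$$
The event $\Omega^c$ contributes $o(sy)$ to $\E X_2$. Hence $\E X=\E X_2=s\,m(1-p)\gamma_L+o(sy)+O(sb)$, which proves \eqref{drift}.

The same substitution, with $(1-p)^2p+p^2(1-p)=p(1-p)$, gives
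$$\E X_1^2=\E\int_0^L\sum_{i,e}w_i^2\,q^Ke^{sg}\,\big(\nabla_e\phi_t(x_i(t))\big)^2dt=m(1-p)\sigma_L^2+o(y)+O(b).$$
The three terms of $\Delta=X_1+X_2+R$ have $L^2$ norms $O(\sqrt y)$, $O(sy)$ and $o(b)$. This proves \eqref{var}.
\end{proof}

\subsection{A comparison principle}

Let $\theta=1/K$ if $Ks\to S<\infty$, and $\theta=s$ if $Ks\to\infty$. In both cases $\theta\to0$ and $s+1/K\le C\theta$. Put
$$z=\theta m,\qquad\Lambda=m+\frac1\theta=\frac{1+z}\theta,\qquad Q=\frac{D^2}{1+\theta^2m}.$$
Call a state \emph{regular} if $\bar A\in\cU$ and $D\le\Lambda$. Call functions $F\in C^3[0,\theta K]$, which may depend on $K$, \emph{admissible} if
$$F(0)=0,\quad F\le C,\quad\frac c{(1+z)^2}\le F'\le\frac C{1+z},\quad(1+z)|F''|+(1+z)^2|F'''|\le CF' .$$
Fix $p_*\in(0,1)$. Let $\rho_*$ be the infimum of the fixation probability over the states with $\bar A\in\cU$ and $p_*\le p\le(1+p_*)/2$. In the conditions below, $p$ stands for $z/(\theta K)$.

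\begin{proposition}\label{P:comp}
Let $F$ be admissible and $0<z_*\le\theta Kp_*$. Start from a regular state with $z<z_*$, and put $\kappa=\theta^2(1+F'(z)Q)$.
\begin{itemize}
\item[(a)] If $F''+\frac s\theta r_+(p)F'\le-cF'$ on $[0,z_*]$, then
$$1-\P(\text{loss})\le\frac{F(z)+C\kappa}{F(z_*)}.$$
\item[(b)] If $z_*=\theta Kp_*$ and $F''+\frac s\theta r_-(p)F'\ge cF'$ on $[0,z_*]$, then
$$\P(\text{fixation})\ge\rho_*\,\frac{F(z)-C\kappa}{F(\theta K)}.$$
\end{itemize}
\end{proposition}

\begin{proof}
We use a perturbed test function, in the sense of \cite{Kus}. The upper signs below refer to (a) and the lower signs to (b).

\emph{Step 1: choice of $L$.} As $L\to\infty$, every limit of occupation measures of trajectories $(a_t)_{t\le L}$ started in $\cU$ is an invariant measure on $\cA$. By compactness, the distance from $2\gamma_L/\sigma_L^2$ to $[r_-(p),r_+(p)]$ therefore tends to zero, uniformly in $a\in\cU$ and $p$. Since $\sigma^2$ is bounded below, we can fix $L$ and $c_1>0$ such that
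\begin{equation}\label{strict}
\pm(1-p)\Big(\frac s\theta\gamma_LF'(z)+\frac12\sigma_L^2F''(z)\Big)\le-c_1F'(z),\qquad z\le z_* .
\end{equation}

\emph{Step 2: size of the errors.} Consider a regular state with $y\ge1$ and $z<z_*$. Put $G=m+Q$, and let $\eta$ denote any quantity with $|\eta|\le o(1)+Cy^{-1/2}$.

We have $y\le CG$. Indeed, by \eqref{basic}, either $D\le y/2$ and then $y\le Cm$, or $D>y/2$ and then $Q\ge y^2/(4+C\theta^2y)\ge cy$. Since $s^2y^2\le C\theta^2(m^2+D^2)$, it follows that $b^2\le C(1+\theta^2m)G$. Also
$$\min(1,s^2y)(1+\theta^2m)\le C\theta^2G,\qquad1+\theta^2m\le C(y^{-1}+\theta^2)G .$$
Therefore
$$b^2\le C(1+z)G,\qquad b\min(1,s\sqrt y)\le C\theta G,\qquad b\le\eta G .$$
Regularity gives $y\le C\Lambda$, so $sy\le C(1+z)$. Now \eqref{drift} and \eqref{var} become
\begin{equation}\label{mom}
\E\Delta=s\,m(1-p)\gamma_L+\eta\,\theta G,\qquad\E\Delta^2=m(1-p)\sigma_L^2+\eta\,(1+z)G .
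\end{equation}

\emph{Step 3: truncation.} Let $\Omega_1=\Omega\cap\{\cN\le\theta^{1/8}\Lambda\}$. On $\Omega_1$, \eqref{path} gives $|\Delta|=o(\Lambda)$ and $D'\le\Lambda/4+o(\Lambda)$. So the new state is regular, and both $F'(z)$ and $1+\theta^2m$ change by a factor $1+o(1)$. On $\Omega\setminus\Omega_1$,
$$\Lambda^2+\Delta^2\le C\theta^{-1/4}\cN^2\le C\theta^{-1/2}\cN^4/\Lambda^2 .$$
On $\Omega^c$ the left side is at most $CK^2$. Since $y^2/\Lambda^2\le CG/\Lambda\le C\theta G$, we obtain
\begin{equation}\label{trunc}
\E[\Lambda^2+\Delta^2;\,\Omega_1^c]\le C\theta^{1/2}G .
\end{equation}
In particular $\E[|\Delta|;\Omega_1^c]\le C\theta^{3/2}G$, so \eqref{mom} remains true with the expectations restricted to $\Omega_1$. As $\Lambda^{-2}\le C\theta^2F'(z)$, \eqref{trunc} also gives
\begin{equation}\label{kill}
\P(\Omega_1^c)=o(\theta^2F'(z)G).
\end{equation}

On $\Omega_1$, the remainder in the second order Taylor expansion of $F(z+\theta\Delta)$ is $o(1)\,\theta^2\Delta^2F'(z)/(1+z)$. So \eqref{mom} and \eqref{strict} yield
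\begin{equation}\label{Fdrift}
\pm\E[F(z')-F(z);\,\Omega_1]\le\theta^2F'(z)(-c_1m+\eta G).
\end{equation}
By \eqref{path}, and since $y\le Cm+b\le Cm+\eta G$,
\begin{equation}\label{Qdrift}
\E[F'(z')Q';\,\Omega_1]\le2F'(z)\,\frac{D^2/8+C(s^2y^2+y)}{1+\theta^2m}\le F'(z)\big(Q/4+C_1m+\eta G\big).
\end{equation}

\emph{Step 4: summation.} Observe the process at times $0,L,2L,\dots$. Stop at the first block in which $\Omega_1$ fails, or at the end of which $y=0$ or $z\ge z_*$. Let $\lambda=c_1/(2C_1)$ and
$$\Psi=\pm F(z)+\lambda\theta^2F'(z)Q,$$
except that we set $\Psi=F(\theta K)$ when $\Omega_1$ has failed. By \eqref{kill}--\eqref{Qdrift}, the expected increment of $\Psi$ over a block is at most
$$\theta^2F'(z)\,G\,(\eta-c_2)$$
for some $c_2>0$. There is a constant $y_0$ such that this is negative for $y\ge y_0$ and large $K$. For $y<y_0$ we have $G\le C$, and the increment is at most $C\theta^2$.

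By (C2), with probability at least $c^y$ all the mutants present at the start of a block die during it without further children. We then stop. So the expected number of blocks started with $y<y_0$ is bounded uniformly in $K$. Since $y\le CK$, the total number of blocks also has finite mean. Summing the increments gives
$$\E\Psi_{\rm final}\le\pm F(z)+C\kappa .$$

In case (a), $\Psi_{\rm final}\ge F(z_*)$ unless we stop with $y=0$ and $\bar A\in\cU$. In that event $\Psi_{\rm final}=0$ and the mutant is lost. This proves (a).

In case (b), $\Psi_{\rm final}\ge0$ unless we stop in a regular state with $z\ge z_*$. In that event $\Psi_{\rm final}\ge-F(\theta K)$, and $p=p_*+o(1)$ because $|\Delta|=o(K)$. The Markov property proves (b).
\end{proof}

\begin{corollary}\label{C:macro}
Let $z_*=\theta Kp_*$. Suppose that the initial states, not necessarily regular, satisfy $\bar A\in\cU$ and $p\to p_0\in(0,p_*)$. Then (a) and (b) hold with numerators $F(\theta Kp_0)+o(1)$.
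\end{corollary}

\begin{proof}
Let $\iota=s+K^{-1/2}$, and run the process for $n=\lceil\log(1/\iota)\rceil$ blocks. All the events $\Omega$ occur with probability $1-o(1)$. Restricted to that event, \eqref{path} shows that $D$ has mean at most $CK(4^{-k}+\iota)$ after $k$ blocks. It also shows that the total absolute change in $m$ has mean at most $o(K)+Cn\iota K=o(K)$.

At time $nL$, therefore, $p\to p_0$ in probability and $D/(\iota K)$ is tight. So the state is regular with probability $1-o(1)$, and $Q/K$ is tight. Since $F'\le C/(1+z)$, both $\kappa$ and $F(z)-F(\theta Kp_0)$ tend to zero in probability. Now apply Proposition \ref{P:comp} from time $nL$.
\end{proof}

\subsection{The last residents}

\begin{lemma}\label{L:end}
Suppose that $Ks\to S<\infty$, or that $Ks\to\infty$ and $r_->0$ on $[0,1]$. Then $\liminf_K\rho_*\to1$ as $p_*\to1$.
\end{lemma}

\begin{proof}
Exchange the names of the two types. The rates again have the form \eqref{rates}, with
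$$\hat q^K_a=q^K_a\exp(s\,g^{K,1}_{a,a}),\qquad\hat g^{K,\tau}_{a,\xi}=g^{K,1-\tau}_{a,a-\xi}-g^{K,1}_{a,a}.$$
Conditions (C1)--(C3) hold with the same $q$, $\cA$ and $\phi$. We have $\hat r_+(p)=-r_-(1-p)$, and loss in the new model is fixation in the old one. Proposition \ref{P:v}, applied to both models, shows that $\hat p=1-p+o(1)$.

Let $p_*>1/2$, and take states that attain $\rho_*$ up to $o(1)$. Along subsequences, $\hat p$ converges to a limit in $[(1-p_*)/2,\,1-p_*]$. Apply Corollary \ref{C:macro}(a) to the new model, with $z_*=\theta K/2$.

If $Ks\to S$, take $F=F_k$ with a constant $k>S\max|r_-|$. This gives
$$1-\rho_*\le F_k(1-p_*)/F_k(1/2)+o(1).$$
If $Ks\to\infty$, then $\hat r_+\le-c$, and we take the concave admissible function
$$F(z)=\frac z{sK}+(1-p_*)\frac z{1+z}.$$
This gives $1-\rho_*\le4(1-p_*)+o(1)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:general}]
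Under (I1), the initial state has $D\le C$, so it is regular and $\kappa=O(\theta^2)$. By Proposition \ref{P:v},
$$F(z)=\theta\big(F'(0)\phi_a(x)+o(1)\big).$$
Under (I2), the same proposition gives $p\to p_0$, and we use Corollary \ref{C:macro}. Note that $\rho_K\le1-\P(\text{loss})$.

(i) Here $z=p$, and $F_k$ is admissible for every smooth $k$, with $F_k''=-kF_k'$. If $k>Sr_+$, then (a) applies with $z_*=p_*$. It gives $\limsup K\rho_K\le\phi_a(x)/F_k(p_*)$ under (I1), and $\limsup\rho_K\le F_k(p_0)/F_k(p_*)$ under (I2). If $k<Sr_-$, then (b) applies. It gives the lower bounds $\phi_a(x)/F_k(1)$ and $F_k(p_0)/F_k(1)$, each multiplied by $\liminf\rho_*$. Let $p_*\to1$, using Lemma \ref{L:end}, and let $k$ tend uniformly to $Sr_\pm$.

(ii) Here $z=sm$. For positive constants $r$, $\delta$ and $z_1$, define an admissible function by $F(0)=0$ and
$$F'(z)=e^{-rz}+\delta\,(1+z/z_1)^{-2}.$$

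For the upper bound, take $r>\max(r_+(0),0)$, $z_1=1$ and a fixed $z_*$. On $[0,z_*]$ we have $p\to0$, so (a) applies when $\delta$ is small. Hence $\limsup\rho_K/s\le(1+\delta)\phi_a(x)/F(z_*)$. Let $\delta\to0$, then $z_*\to\infty$, and then $r\downarrow\max(r_+(0),0)$.

For the lower bounds, let $r_0=\min r_->0$. Take $0<r<r_-(0)$ and $z_1=4/r_0$. Then
$$F''+r_-(p)F'\ge(r_-(p)-r)\,e^{-rz}+\tfrac12r_0\,\delta\,(1+z/z_1)^{-2}.$$
The first term is non-negative for $p$ below some $p_1>0$. For $p\ge p_1$ we have $z\ge Ksp_1\to\infty$, and the first term is negligible compared with the second. The second term is at least a constant times $F'$, so (b) applies for every $p_*<1$. Also $F(sK)\to1/r+\delta z_1$. By Lemma \ref{L:end}, under (I1),
$$\liminf\rho_K/s\ge\frac{\phi_a(x)}{1/r+\delta z_1}.$$
Let $\delta\to0$ and $r\uparrow r_-(0)$. Under (I2), $F(sKp_0)/F(sK)\to1$, so $\rho_K\to1$.
\end{proof}

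\begin{proof}[Proof of Theorem \ref{T:Kimura}]
By passing to subsequences, we may assume that $Ks\to S\in[0,\infty]$. If $S<\infty$, use Theorem \ref{T:general}(i) and $F_{Sr}(1)=(1-e^{-Sr})/(Sr)$. If $S=\infty$, Theorem \ref{T:general}(ii) gives $\rho_K=s\phi_a(x)\max(r,0)+o(s)$. The main term in Theorem \ref{T:Kimura} has the same expansion.
\end{proof}

\section{Proof of Theorem \ref{T:WF}}\label{S:WF}

Fix $L$ and a time horizon $t_1$. Let $p_k$ and $D_k$ be the values of $p$ and $D$ at time $kL$, for $k\le Kt_1/L$. Freeze $p_k$, and set $D_k=0$, from the first $k$ with $\bar A_{kL}\notin\cU$. The probability that this happens tends to zero. Once $y=0$ the estimates below are trivial.

Since $D_k\le CK$ and $sy\le C$, \eqref{path} gives $\E D_{k+1}^2\le\E D_k^2/8+CK$. Hence $\sum_k\E D_k^2\le CK^2$. With $\cN_k$ denoting the variable $\cN$ of block $k$, \eqref{path} also gives
$$\E\max_k(p_{k+1}-p_k)^2\le o(1)+CK^{-2}\Big(\sum_k\E\cN_k^4\Big)^{1/2}=o(1).$$
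By \eqref{drift} and \eqref{var}, the conditional mean and second moment of $p_{k+1}-p_k$ are
$$K^{-1}S\,p_k(1-p_k)\gamma_L\qquad\text{and}\qquad K^{-1}p_k(1-p_k)\sigma_L^2,$$
each with an error $o(K^{-1}+K^{-2}D_k^2)$. These errors are uniformly $o(1)$, and their sum over $k$ tends to zero in $L^1$. The sum of the squared conditional means therefore also tends to zero in $L^1$.

By unique ergodicity, $\gamma_L/L\to\bar\gamma(p)$ and $\sigma_L^2/L\to\bar\sigma^2$ uniformly as $L\to\infty$. Let $L=L_K\to\infty$ so slowly that all the preceding convergences, and Proposition \ref{P:LLN} on intervals of length $2L$, remain valid. Put $P^K_t=p_{\lfloor Kt/L\rfloor}$. Its compensator, and the predictable quadratic variation of its martingale part, differ from
$$\int_0^tS\bar\gamma(P^K_u)P^K_u(1-P^K_u)\,du\qquad\text{and}\qquad\int_0^t\bar\sigma^2P^K_u(1-P^K_u)\,du$$
by amounts that tend to zero in probability, uniformly in $t\le t_1$. The largest jumps of $P^K$, of its compensator and of this quadratic variation tend to zero in $L^2$. The limiting equation, with coefficients extended by zero outside $[0,1]$, is well posed by the Yamada--Watanabe theorem, because $\bar\gamma$ is Lipschitz. These are the hypotheses of \cite[Theorem 7.4.1]{EK}, which gives $P^K\Rightarrow P$.

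Finally, for $2L\le t\le Kt_1$, choose $kL\in[t-2L,\,t-L]$. Apply Proposition \ref{P:LLN} from time $kL$, with $I$ the set of mutants. Together with \eqref{mixing} and Proposition \ref{P:v}, it shows that
$$\frac{(1,Y_t)}{(1,A_t)}=(\phi_{\bar A_{kL}},\bar Y_{kL})+o(1)=p_k+o(1).$$
This holds for all such $t$ at once with probability $1-o(1)$. As $P$ is continuous, the theorem follows. \qed

\section{Examples}\label{S:ex}

In this section $g^1-g^0$ does not depend on $\xi$, so selection is frequency independent.

\subsection{Equilibrium case}

Let $\cA=\{a\}$. Then $a(dx)=\beta\ell(x)\,dx$, where $\ell(x)=\exp(-\int_0^xh_a)$ and $\int n_a\ell=1$. Put
$$V(x)=\frac1{\ell(x)}\int_x^\infty n_a(u)\ell(u)\,du,\qquad T=\int_0^\infty x\,n_a(x)\ell(x)\,dx .$$
By \eqref{phirenew}, $\phi_a=\phi_a(0)V$. Since $(V,a)=\beta T$, we get $\phi_a=V/(\beta T)$.

Follow one individual from birth, under the rates $q_a$. The number of its children so far, plus $V(\text{age})$ while it lives, is a martingale. It starts at $1$, ends at the lifetime offspring number $\nu$, and has jumps $\nabla_eV$. Hence
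$$\Var\nu=\int_0^\infty\ell\sum_eq_a(\cdot,e)(\nabla_eV)^2\,dx,\qquad\sigma^2(a)=\frac{\Var\nu}{\beta T^2}.$$
Let $s\dot n$ and $s\dot h$ be the first order differences in birth and death intensity between mutant and resident. Then
$$s\gamma=\frac\varsigma T,\qquad\varsigma=s\int_0^\infty\ell(x)\big(\dot n(x)-V(x)\dot h(x)\big)\,dx .$$
This is Hamilton's formula, and $\varsigma$ is the first order change in $\int n_a\ell$. Thus $Ksr=2N_e\varsigma$, and Theorem \ref{T:Kimura} is exactly \eqref{classical}, with error $o(s+1/K)$. If $\varsigma>0$, $V(x)>0$ and $Ks\to\infty$, it reduces to $\rho_K\sim2\varsigma V(x)/\Var\nu$.

\subsection{Periodic case}

Let $\cA$ be a cycle $(a_t)$ of period $\omega$. Then Theorem \ref{T:Kimura} holds with
$$r=2\int_0^\omega\gamma(a_t)\,dt\Big/\int_0^\omega\sigma^2(a_t)\,dt .$$
Selection and noise are averaged separately over the cycle. The phase $t$ at which the mutant appears enters only through the factor $\phi_{a_t}(x)$. For unstructured populations with a prescribed periodic size, the corresponding approximation is the harmonic mean rule discussed by Otto and Whitlock \cite{OW}.

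\subsection{Reduced mortality on an arbitrary attractor}

Suppose that the mutation multiplies the rate of the event $(1,0)$ by $e^{-s}$ and changes nothing else. By (C2),
$$\gamma(a)=\big(q_a(\cdot,(1,0))\,\phi_a,\ a\big)\ge c\,(\phi_a,a)=c .$$
So $r_->0$, whatever the dynamics on $\cA$. Let $Ks\to\infty$. By Theorem \ref{T:general}, a single mutant with positive reproductive value fixes with probability of exact order $s$. Mutants holding a positive share of the total reproductive value fix with probability tending to one.

\end{document}
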